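\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\mbb}[1]{\mathbb #1}
\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\sPic}{\mathscr P\!\mathit{ic}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ang}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\title{Splitting division algebras by curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
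We study how much of a Brauer class can be recovered from the curves which split it. Every field has a regular extension, injective on Brauer groups, over which all classes of period $n$ are split by the same finite extensions and by the same smooth curves of genus $g$, whenever $2g-2$ is not an odd multiple of $n$. For each excluded pair $(n,g)$ this statement is false. This answers a question of Krashen and Lieblich. We also show that every division algebra of degree at least $3$, after an extension preserving its period and index, is split by the same finite extensions and smooth curves as infinitely many others. In contrast, over every field, the splitting fields of transcendence degree at most $2$ determine the cyclic subgroup generated by a Brauer class.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how large the splitting fields of a Brauer class must be in order to identify it. By a theorem of Amitsur \cite{Am}, all the splitting fields together determine the cyclic subgroup which the class generates. Finite extensions carry much less information: infinitely many division algebras can have the same maximal subfields, or even the same finite splitting fields (see \cite{GS,Mey,Tik,KMRRS}), although not over a finitely generated field \cite{CRR}.

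We use the language of Krashen and Lieblich \cite{KL}. For a collection $\ms K$ of extensions of a field $k$, the \emph{upper genus} $[\alpha,\infty)_{\ms K}$ of $\alpha\in\Br(k)$ is the group of classes split by every member of $\ms K$ which splits $\alpha$. We write $[\alpha,\infty)_i$ when $\ms K$ consists of the extensions of transcendence degree at most $i$. An extension $F/k$ is \emph{inert} if it is regular and $\Br(k)\to\Br(F)$ is injective. Krashen and Lieblich show that classes of equal period acquire, over a suitable inert extension, the same finite splitting fields and the same splitting curves of genus $1$ \cite[Theorem~5.2]{KL}. They ask whether this extends to higher genus \cite[Question~5.3]{KL}; to our knowledge the question has remained open. In the other direction they prove, in characteristic $0$, that $[\alpha,\infty)_3=\ang\alpha$, that $[\alpha,\infty)_2$ is finite, and that $[\alpha,\infty)_2=\ang\alpha$ if $k$ is uncountable \cite[Theorems~6.6 and~6.7]{KL}.

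We answer their question for every period and every genus. Their theorem extends to classes of period $n$ and curves of genus $g$ \emph{if and only if $2g-2$ is not an odd multiple of $n$} (Corollary~\ref{answer}). In particular it extends to all genera when $n$ is odd. We also measure the failure for even $n$. Let $\ms S(F)$ consist of the finite extensions of $F$ and the function fields of smooth curves over finite separable extensions of $F$. We show in Theorem~\ref{main} that every field has an inert extension $F$ such that, for all $n$ and all $\alpha\in\Br(F)$ of period $n$,
\begin{equation}\label{formula}
[\alpha,\infty)_{\ms S(F)}=
\begin{cases}
\Br(F)[n] & \text{if $n$ is odd,}\\
\ang\alpha+\Br(F)[n/2] & \text{if $n$ is even.}
\end{cases}
\end{equation}

The construction can also be carried out with control of the index. Every division algebra of degree at least $3$ becomes one of infinitely many division algebras of the same degree and period having the same splitting fields in $\ms S(F)$ (Theorem~\ref{infinite}). This includes algebras of period $2$, such as biquaternion algebras. Quaternion algebras must be excluded, since they are determined by their conics. In fact, curves do not even determine the period (Proposition~\ref{periods}).

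In \eqref{formula} and in Theorem~\ref{infinite}, one may replace $\ms S(F)$ by the collection of \emph{all} extensions of transcendence degree at most $1$, provided the characteristic does not divide the period (Lemma~\ref{all fields}). When it does, we do not treat function fields without a smooth model (see Question~\ref{question}). One dimension higher there is no ambiguity left: $[\alpha,\infty)_2=\ang\alpha$ for every Brauer class over every field (Theorem~\ref{surfaces}). So in each characteristic, $2$ is the least transcendence degree for which Amitsur's theorem always holds.

The strategy for curves is that of \cite{KL}. One forces a class to become a value of the canonical obstruction class on the Jacobian, and this can be done by an inert extension as long as the obstruction class has large enough period. The main new ingredient is a lower bound for this period, valid for every curve over every field (Theorem~\ref{key}). For surfaces we follow \cite[\S6]{KL}, replacing the choice of a very general surface by known results on specialization of N\'eron--Severi groups.

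\section{Preliminaries on obstructions and weights}\label{prelim}

Varieties are geometrically integral, and a \emph{curve} is a smooth projective variety of dimension $1$. We put $\Br(S)=H^2(S,\mbb G_m)$. If $W$ is a smooth $k$-variety then $\Br(W)$ injects into $\Br(k(W))$, so the kernel $\Br(W/k)$ of $\Br(k)\to\Br(W)$ equals $\Br(k(W)/k)$. We say that $W$ splits these classes.

For a smooth projective $k$-variety $X$ and a $k$-scheme $S$ there is an exact sequence
\begin{equation}\label{leray}
\Pic(X_S)\to\Pic_X(S)\xrightarrow{\ \delta\ }\Br(S)\to\Br(X_S),
\end{equation}
natural in $X$ and $S$. Thus $\Br(X/k)=\delta(\Pic_X(k))$; see \cite{CK} and \cite[\S2]{KL}.

Let $C/k$ be a curve of genus $g$ with Jacobian $J=\Pic^0_C$. The stack $\sPic_C$ of line bundles on $C$ is a $\mbb G_m$-gerbe over $\Pic_C$. Its pullback $\ms G_x$ along a point $x\in\Pic_C(S)$ has class $\delta(x)$. A sheaf on a $\mbb G_m$-gerbe has \emph{weight} $w$ if scalars act on it through their $w$-th powers. We use three standard facts (see \cite[\S3.1]{Lie}).
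\begin{itemize}
\item A fiber product of gerbes over $S$ with classes $b_i$ carries a line bundle of weights $(w_i)$ if and only if $\sum w_ib_i=0$.
\item A line bundle which has weight $0$ for one of the factors descends along that factor.
\item On a gerbe of class $b$ over a field, the rank of a vector bundle of weight $w$ is divisible by $\ind(wb)$.
\end{itemize}

For line bundles $L,M$ on $C_S$, the Deligne pairing \cite[\S\S6--7]{Del} is the line bundle
\[
\ang{L,M}=\ms D(L\otimes M)\otimes\ms D(L)^{-1}\otimes\ms D(M)^{-1}\otimes\ms D(\ms O)
\]
on $S$, where $\ms D$ is the determinant of cohomology. It is symmetric, bimultiplicative and compatible with base change, and $\ang{L,\ms O(c)}\simeq c^*L$ for a section $c$. Since $\ms D(L)$ has weight $\chi(L)$, the pairing has weight $\deg M$ in $L$ and weight $\deg L$ in $M$.

Over a separably closed extension of $k$, let $\ms U$ be the universal bundle on $C\times J$, normalized at a point of $C$. For any line bundle $B$ on $C$, the bundle $\ang{B,\ms U}$ on $J$ is algebraically trivial, as one sees by writing $B$ as a divisor. The bundle $\ms P=\ang{\ms U_1,\ms U_2}$ on $J\times J$ induces the homomorphism
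\[
\phi:J\to J^\vee,\qquad B\mapsto\ang{B,\ms U}.
\]
This is the autoduality isomorphism, inverse to pullback along the Abel--Jacobi map \cite[\S6]{Mil}.

We first record some classical relations (compare \cite{Lic}).

\begin{lem}\label{relations}
Let $x,y\in\Pic_C(k)$.
\begin{enumerate}[(a)]
\item We have $\deg(y)\delta(x)+\deg(x)\delta(y)=0$. In particular $2\deg(x)\delta(x)=0$.
\item The index of $\delta(x)$ divides both $\deg(x)+1-g$ and $2g-2$.
\end{enumerate}
\end{lem}
\begin{proof}
The Deligne pairing is a line bundle of weights $(\deg y,\deg x)$ on $\ms G_x\times\ms G_y$, which gives (a). The two cohomology sheaves of the tautological bundle on $C\times\ms G_x$ are vector bundles of weight $1$ on $\ms G_x$. So $\ind\delta(x)$ divides $\deg(x)+1-g$ by Riemann--Roch. Applying this also to $-x$ and adding gives the rest of (b).
\end{proof}

If $C$ splits a class of period $n$, then $(2g-2)/n$ is therefore an integer. When it is odd, the other classes split by $C$ are constrained.

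\begin{prop}\label{constraint}
Let $\alpha\in\Br(C/k)$ have period $n$, and suppose that $(2g-2)/n$ is odd. Then $n$ is even and $\Br(C/k)[n]\subset\ang\alpha+\Br(k)[n/2]$.
\end{prop}
\begin{proof}
The hypothesis says that $n$ is even and $g-1\equiv n/2\pmod n$. Write $\alpha=\delta(x)$. By Lemma~\ref{relations}(b), $\deg x\equiv n/2\pmod n$. If $\beta=\delta(y)$ is killed by $n$, then Lemma~\ref{relations}(a) gives $(n/2)\beta=-\deg(y)\alpha$. This element of $\ang\alpha$ is killed by $2$, so it equals $j(n/2)\alpha$ for some $j$. Then $\beta-j\alpha$ is killed by $n/2$.
\end{proof}

When the period is even and equal to the index, a curve to which this applies always exists. It is the familiar determinantal plane curve (see for example \cite{VdB}).

\begin{lem}\label{plane}
A class of index $m\geq2$ is split by a curve with $2g-2=m(m-3)$.
\end{lem}
\begin{proof}
Let $D$ be the division algebra in the class; note that $k$ is infinite. The reduced norm defines a hypersurface in $\mbb P(D)$ which is a form of the determinant hypersurface. It is smooth along the locus of rank $m-1$, and the locus of smaller rank has codimension at least $4$ in $\mbb P(D)$. By Bertini's theorem, a general plane meets the hypersurface in a smooth plane curve $C$ of degree $m$ consisting of elements of rank $m-1$. The generic point of $C$ generates a right ideal of $D_{k(C)}$ of reduced dimension $m-1$. Hence the index of $D_{k(C)}$ divides both $m$ and $m-1$.
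\end{proof}

\section{Periods of canonical obstruction classes}

We keep the curve $C/k$. To produce many classes split by $C$, we need to know that the obstruction on the Jacobian has large period. The difficulty is that a given class in $\Br(C/k)$ need not come from a point of degree $0$.

\begin{defn}
Let $\delta_C\in\Br(J)$ be the image under $\delta$ of the inclusion $J\to\Pic_C$. We write $e(C)$ for the period of $\delta_C$.
\end{defn}

By naturality $\delta_C|_z=\delta(z)$ for $z\in J(k)$, so $e(C)$ kills $\delta(J(k))$. For the generic curve of genus $g\geq3$ in characteristic $0$, it is known that $e(C)=g-1$ \cite[Theorem~6.4]{MV}. The following bound holds for every curve. Over a $p$-adic field it can be deduced from Lichtenbaum's duality theorems \cite{Lic}.

\begin{thm}\label{key}
If $\alpha\in\Br(C/k)$ is killed by $g-1$, then it is killed by $e(C)$. Equivalently, $\gcd(\per\alpha,\,g-1)$ divides $e(C)$ for every $\alpha\in\Br(C/k)$.
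\end{thm}

The proof rests on two lemmas. Put $e=e(C)$. Since $e\delta_C=0$, we may fix a line bundle $\ms N$ of weight $e$ on $\sPic^0_C$. We write $\ms N(L)$ for its value on a family $L$ of line bundles of degree $0$. The first lemma is a variant of the fact that the torsor attached to an invariant N\'eron--Severi class on an abelian variety is killed by $2$ (see \cite[\S4]{PS}).

\begin{lem}\label{point}
The variety $\Pic_C^{2e}$ has a $k$-point.
\end{lem}
\begin{proof}
Let $k^s$ be a separable closure, and let $M$ be a line bundle of degree $2e$ on $C_{k^s}$. The line bundle
\[
L\mapsto\ang{M,L}\otimes\ms N(L)^{-1}\otimes\ms N(L^{-1})
\]
has weight $2e-e-e=0$, so it defines a class $\psi(M)\in\Pic(J_{k^s})$. The formula shows that $[-1]^*\psi(M)=\psi(M)^{-1}$. As $[-1]$ acts trivially on the N\'eron--Severi group, which is torsion free, $\psi(M)$ is algebraically trivial. We obtain a map
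\[
\psi:\Pic^{2e}_C(k^s)\to J^\vee(k^s),
\]
which is Galois equivariant because $\ms N$ is defined over $k$. For $B$ of degree $0$ we have $\psi(M\otimes B)=\psi(M)\otimes\phi(B)$, so $\psi$ is a bijection. The point $\psi^{-1}(0)$ is therefore rational.
\end{proof}

This is already enough for classes of odd period. The second lemma recovers the factor of $2$ lost in the first.

\begin{lem}\label{parity}
For every $x\in\Pic^{2e}_C(k)$ we have $e\delta(x)=0$.
\end{lem}
\begin{proof}
By Lemma~\ref{relations}(a), the class $e\delta(x)$ is killed by $4$. It suffices to show that its index is odd.

On $\sPic^e_C\times\sPic^0_C\times\ms G_x$ we have tautological families $M,L,T$ of degrees $e,0,2e$. Consider the line bundle
\[
\ms Q=\ang{M,L}\otimes\ms N(L)^{-1}\otimes\ang{M,T}\otimes\ang{M,M}^{-1}.
\]
Its weight in $M$ is $0+2e-2e=0$, its weight in $L$ is $e-e=0$, and its weight in $T$ is $e$. So it descends to $\Pic^e_C\times J\times\ms G_x$, and its higher direct images on $\ms G_x$ are vector bundles of weight $e$. Hence $\ind(e\delta(x))$ divides $\chi(Q)$, where $Q$ is the restriction to a geometric fiber $(\Pic^e_C\times J)_{\overline k}$.

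To compute this, work over $\overline k$ and choose a line bundle $M_0$ of degree $e$. Identify the fiber with $J\times J$ by taking $M=M_0\otimes\ms U_1$ and $L=\ms U_2$. Pairings with the constant bundles $M_0$ and $T$ are algebraically trivial. So $Q$ is algebraically equivalent to
\[
\ms P\otimes p_1^*(\Delta^*\ms P)^{-1}\otimes p_2^*N^{-1},
\]
where $\Delta$ is the diagonal of $J$ and $N=\ms N(\ms U)$. For a line bundle $R$ on an abelian variety, let $\lambda_R$ be the homomorphism $a\mapsto t_a^*R\otimes R^{-1}$ to the dual. By bimultiplicativity and symmetry of the pairing,
\[
\lambda_Q(a,b)=\bigl(\phi(b)-2\phi(a),\ \phi(a)-\lambda_N(b)\bigr).
\]
Suppose that $(a,b)$ is a point of $\ker\lambda_Q$, with values in any scheme, which is killed by $2$. The first coordinate gives $b=0$, and then the second gives $a=0$. Thus the $2$-torsion subgroup scheme of $\ker\lambda_Q$ is trivial. It follows that $\ker\lambda_Q$ contains no nonzero abelian subvariety, so is finite, and that its order is odd. Since $\chi(Q)^2=\deg\lambda_Q$ \cite[\S16]{Mum}, the integer $\chi(Q)$ is odd.
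\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
The second assertion is the first applied to a suitable multiple of $\alpha$. So suppose $(g-1)\alpha=0$. Choose $x_0\in\Pic_C(k)$ of least positive degree $d$, and put $\gamma=\delta(x_0)$. Then $2d\gamma=0$ by Lemma~\ref{relations}(a), and $2e=rd$ for some integer $r$ by Lemma~\ref{point}. Write $\alpha=\delta(x)$ and $x=ax_0+z$ with $z\in J(k)$, so that $\alpha=a\gamma+\delta(z)$.

Suppose that $r$ is odd. Lemma~\ref{parity}, applied to $rx_0$, gives $re\gamma=0$. Also $4e\gamma=2rd\gamma=0$. Hence $e\gamma=0$, and since $e\delta(z)=0$ we get $e\alpha=0$.

Suppose that $r$ is even, so that $d$ divides $e$. Lemma~\ref{relations}(a), applied to $x_0$ and $z$, gives $d\delta(z)=0$. Using $2d\gamma=0$ and Lemma~\ref{relations}(b), we find
\[
d\alpha=ad\gamma=a^2d\gamma=\deg(x)\alpha=(g-1)\alpha=0.
\]
So again $e\alpha=0$.
\end{proof}

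We will need a form of the bound which allows a constant field extension and does not mention the genus.

\begin{defn}
For a Brauer class $\alpha$ of period $n$ and index $m$, we put
\[
\epsilon(\alpha)=\gcd\bigl(n,\ m/\gcd(m,2)\bigr).
\]
Thus $\epsilon(\alpha)=n/2$ if $n$ is even and $m/n$ is odd, and $\epsilon(\alpha)=n$ otherwise.
\end{defn}

\begin{cor}\label{epsilon}
Let $E/k$ be a finite extension and $C$ a curve over $E$. If $E(C)$ splits $\alpha\in\Br(k)$, then $\epsilon(\alpha)$ divides $[E:k]\,e(C)$.
\end{cor}
\begin{proof}
Let $t=[E:k]$. The period of $\alpha$ divides $t\per\alpha_E$. Its index divides $t\ind\alpha_E$, and hence $2t(g-1)$ by Lemma~\ref{relations}(b). So $\epsilon(\alpha)$ divides $t\gcd(\per\alpha_E,g-1)$, and Theorem~\ref{key} applies.
\end{proof}

\section{Forcing specializations of Brauer classes}

We now turn these bounds into varieties whose rational points make a given field split a given class.

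\begin{defn}
Let $K/F$ be a field extension and $\beta\in\Br(F)$. A \textbf{forcing variety} for $(\beta,K)$ is a smooth $F$-variety $Y$ such that
\begin{enumerate}[(F1)]
\item $\Br(Y/F)=0$;
\item $Y(L)\neq\emptyset$ for every extension $L/F$ which splits $\beta$;
\item if $Y(F)\neq\emptyset$, then $K$ splits $\beta$.
\end{enumerate}
\end{defn}

\begin{prop}\label{forcing}
A forcing variety for $(\beta,K)$ exists in each of the following cases:
\begin{enumerate}[(a)]
\item $K/F$ is finite, and $\per\beta$ divides $\per\alpha$ for some $\alpha\in\Br(K/F)$;
\item $K=E(C)$ for a curve $C$ over a finite separable extension $E/F$, and $\per\beta$ divides $[E:F]\,e(C)$.
\end{enumerate}
In particular, one exists whenever $K\in\ms S(F)$ splits a class $\alpha$ with $\epsilon(\alpha)\beta=0$.
\end{prop}

We deduce this from the next lemma. For $E=F$, the construction is that of \cite[Lemma~3.7]{KL}. Weil restrictions are used for a similar purpose in \cite[\S7]{KMRRS}.

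\begin{lem}\label{transfer}
Let $E/F$ be separable of degree $t$. Let $W$ be a smooth quasi-projective $E$-variety, and let $b\in\Br(W)$ vanish at a point $w\in W(E)$. If $\beta\in\Br(F)$ is killed by $t\per b$, then there is a smooth $F$-variety $Y$ satisfying (F1) and (F2), such that $Y(F)\neq\emptyset$ only if $\beta_E=b|_z$ for some $z\in W(E)$.
\end{lem}
\begin{proof}
By Gabber's theorem \cite[\S4.2]{CTS} there is a Severi--Brauer scheme $V\to W$ of class $b-\beta$. Form the Weil restrictions $Y=R_{E/F}V$ and $A=R_{E/F}W$. These are smooth varieties, being geometrically products of conjugates of $V$ and of $W$. A point of $Y(F)=V(E)$ lies over a point $z$ with $b|_z=\beta_E$. If $L$ splits $\beta$, then the fiber $V_w$, which has class $-\beta_E$, has a point over $E\otimes_FL$. This gives (F2).

It remains to check (F1). Let $u:A_E\to W$ be the adjunction map, and put
\[
c=\cores_{A_E/A}(u^*b)\in\Br(A).
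\]
Corestriction along a finite \'etale map commutes with base change \cite[\S3.8]{CTS}. So $c$ vanishes at the point $a\in A(F)$ corresponding to $w$. Next, write $E\otimes_FE=E\times E'$. This gives a decomposition $A_E=W\times A'$. Let $s:W\to A_E$ be the inclusion of the slice through $a$. Then $s^*c_E$ is the corestriction, from $W\sqcup W_{E'}$ to $W$, of the class $(b,0)$. Thus $s^*c_E=b$, and $\per b$ divides $\per c$.

The generic fiber of $Y\to A$ is the Weil restriction, from $E(A)$ to $F(A)$, of a Severi--Brauer variety of class $u^*b-\beta$. Geometrically it is a product of $t$ projective spaces, permuted transitively by the Galois group. Its invariant line bundle classes are therefore the powers of $\ms O(1,\dots,1)$. The Segre embedding descends to an embedding in a Severi--Brauer variety of class $\cores(u^*b-\beta)=c-t\beta$. By \eqref{leray}, the group $\Br(F(Y)/F(A))$ is generated by $c-t\beta$.

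Now let $\eta\in\Br(Y/F)$. For some $i$ we have $\eta=i(c-t\beta)$ in $\Br(F(A))$, and hence in $\Br(A)$. Evaluating at $a$ gives $\eta=-it\beta$, and so $ic=0$. Then $\per b$ divides $i$, and $\eta=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{forcing}]
For (b), apply Lemma~\ref{transfer} to the class $\delta_C$ on the Jacobian of $C$, with $w=0$. Its values at $E$-points are split by $E(C)$, which gives (F3).

For (a), consider the smooth affine group $G=(R_{K/F}\mbb G_m)/\mbb G_m$. Pushforward along a finite morphism is exact in the \'etale topology, so for every $F$-scheme $S$ we have an exact sequence
\[
H^1(S,G)\to\Br(S)\to\Br(S_K).
\]
Embed $G$ in some $\GL_N$, put $W=\GL_N/G$, and let $b\in\Br(W)$ be the image of the torsor $\GL_N\to W$. It vanishes at the identity coset. By Hilbert's Theorem~90, every $G$-torsor over $F$ is the fiber over some point of $W(F)$. So the values of $b$ on $W(F)$ are exactly the elements of $\Br(K/F)$. In particular $\per\alpha$ divides $\per b$, and Lemma~\ref{transfer} with $E=F$ gives a forcing variety.

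The last assertion follows from (a), (b) and Corollary~\ref{epsilon}.
\end{proof}

\section{Constructing field extensions}

This section contains the field-theoretic tools for the main theorems. We begin with the usual iteration of function fields (compare \cite[\S4]{KL}), in a form which lets us choose what is preserved.

\begin{lem}\label{closure}
Let $\ms E$ be a class of extensions of $k$ which contains $k$ and is closed under isomorphisms, subextensions and unions of chains. Then there is $F\in\ms E$ such that every $F$-variety $Y$ with $F(Y)\in\ms E$ has an $F$-point.
\end{lem}
\begin{proof}
Given $L\in\ms E$, choose a well ordered list $(Y_\omega)$ of the $L$-varieties up to isomorphism. Define a chain in $\ms E$ starting from $L_0=L$, taking unions at limit ordinals. Put $L_{\omega+1}=L_\omega(Y_\omega)$ if this field lies in $\ms E$, and $L_{\omega+1}=L_\omega$ otherwise. Let $L^+$ be the union of the chain. Now set $F_0=k$, $F_{i+1}=F_i^+$ and $F=\bigcup F_i$.

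Let $Y$ be an $F$-variety with $F(Y)\in\ms E$. It descends to some $L=F_i$, where it appears as some $Y_\omega$. The field $L_\omega(Y_\omega)$ embeds in $F(Y)$, so it lies in $\ms E$. It is therefore the field $L_{\omega+1}\subset F$, and the generic point gives a point of $Y(F)$.
\end{proof}

\begin{defn}
A field $F$ is \textbf{saturated} if every $F$-variety $Y$ with $F(Y)/F$ inert has an $F$-point.
\end{defn}

Inert extensions are closed under subextensions, towers and unions of chains. Applying Lemma~\ref{closure} to them, we see that every field has a saturated inert extension.

The next lemma supplies Brauer classes independent of any given ones.

\begin{lem}\label{supply}
For every field $k$ and every $r\geq2$ there are fields $k\subset k'\subset\Omega$, with $\Omega/k$ purely transcendental and $\Omega/k'$ finite, such that $\Br(\Omega/k')$ contains a free $\mbb Z/r$-module $H$ of infinite rank. In particular $k'/k$ is inert.
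\end{lem}
\begin{proof}
Let $\Omega=k(x_1,\dots,x_r,t_1,t_2,\dots)$. Let $k'$ be the fixed field of the automorphism which permutes the $x_i$ cyclically and fixes the $t_j$. Then $\Br(\Omega/k')\simeq (k')^*/N(\Omega^*)$. The $t_j$-adic valuation of a norm is divisible by $r$, so the classes of the $t_j$ form a basis of a free $\mbb Z/r$-module.
\end{proof}

Finally we compare $\ms S(F)$ with the collection of all extensions of transcendence degree at most $1$.

\begin{lem}\label{all fields}
If the characteristic of $F$ does not divide the period of $\alpha\in\Br(F)$, then $[\alpha,\infty)_1=[\alpha,\infty)_{\ms S(F)}$.
\end{lem}
\begin{proof}
We show that a splitting field $K$ of transcendence degree at most $1$ contains a splitting field in $\ms S(F)$. We may assume that $K/F$ is finitely generated. Then $K\in\ms S(F)$ unless the transcendence degree is $1$ and the characteristic is $p>0$. In that case the compositum of $K$ with the perfect closure of $F$ has a smooth projective model over the perfect closure. Hence $KF^{1/q}$ has one over $F^{1/q}$ for some power $q$ of $p$. Taking $q$-th powers shows that $K^qF$ has one over $F$, so $K^qF\in\ms S(F)$. Since $K/K^qF$ is purely inseparable and $\per\alpha$ is prime to $p$, the field $K^qF$ splits $\alpha$.
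\end{proof}

\section{Ordering of Brauer classes by curves}

We can now describe splitting by curves over a saturated field.

\begin{thm}\label{main}
Every field has a saturated inert extension $F$. For such a field, and any $\alpha\in\Br(F)$ of period $n$, the following hold.
\begin{enumerate}[(a)]
\item The index of $\alpha$ is $n$, and every finite splitting field of $\alpha$ splits all of $\Br(F)[n]$.
\item If $C/F$ is a curve of genus $g$ which splits $\alpha$, then
\[
\Br(C/F)[n]=
\begin{cases}
\Br(F)[n] & \text{if $(2g-2)/n$ is even,}\\
\ang\alpha+\Br(F)[n/2] & \text{if $(2g-2)/n$ is odd.}
\end{cases}
\]
\item The upper genus $[\alpha,\infty)_{\ms S(F)}$ is $\Br(F)[n]$ if $n$ is odd, and $\ang\alpha+\Br(F)[n/2]$ if $n$ is even. If the characteristic does not divide $n$, this group is also $[\alpha,\infty)_1$.
\end{enumerate}
\end{thm}
\begin{proof}
We have already constructed $F$. By (F1), every forcing variety over $F$ has a rational point. So $K$ splits $\beta$ in each of the situations of Proposition~\ref{forcing}.

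For (a), consider the variety of right ideals of reduced dimension $n$ in the division algebra of $\alpha$. Its relative Brauer group is generated by $n\alpha=0$ \cite{Bla}. It therefore has an $F$-point, and $\ind\alpha=n$. The rest of (a) follows from Proposition~\ref{forcing}(a).

For (b), note that $\gcd(n,g-1)$ is $n$ in the first case and $n/2$ in the second. By Theorem~\ref{key} and Proposition~\ref{forcing}(b), the curve $C$ splits every class killed by this integer. The opposite inclusion in the second case is Proposition~\ref{constraint}.

For (c), the last assertion of Proposition~\ref{forcing} shows that the upper genus contains $\ang\alpha+\Br(F)[\epsilon(\alpha)]$. By (a), this is the stated group. Conversely, $\alpha$ has a splitting field of degree $n$, so the upper genus is killed by $n$. If $n$ is even, Lemma~\ref{plane} gives a splitting curve with $(2g-2)/n=n-3$ odd, and we apply (b). The final sentence is Lemma~\ref{all fields}.
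\end{proof}

This gives the answer to \cite[Question~5.3]{KL}.

\begin{cor}\label{answer}
For $n\geq1$ and $g\geq0$ the following are equivalent.
\begin{enumerate}[(i)]
\item Every field $k$ has an inert extension $F$ such that all classes of period $n$ in $\Br(k)$ are split by the same curves of genus $g$ over $F$.
\item The integer $2g-2$ is not an odd multiple of $n$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{main}(b) shows that (ii) implies (i), with one field $F$ serving for all $n$ and $g$.

Suppose that $2g-2$ is an odd multiple of $n$. By \cite[Main Theorem]{Cla}, every positive divisor of $2g-2$ is the index of a curve of genus $g$ over $\mbb Q_p$. Choose such a curve $C$ of index $n$. By the theorem of Roquette and Lichtenbaum \cite{Lic}, the order of the cyclic group $\Br(C/\mbb Q_p)$ is the index of $C$. So $C$ splits a class $\alpha$ of period $n$.

Apply Lemma~\ref{supply} to $\mbb Q_p$ with $r=n$, and choose $\beta\in H$ of period $n$. The field $\Omega$ splits $\beta$ but no nonzero multiple of $\alpha$. Hence $(n/2)\beta\notin\ang\alpha$ over $k'$, and the same holds over any inert extension $F/k'$. By Proposition~\ref{constraint}, the curve $C_F$ splits $\alpha$ but not $\beta$. Thus (i) fails for $k'$.
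\end{proof}

Passing to a saturated field lowers every index to the period. Property (F2) allows us to avoid this.

\begin{thm}\label{infinite}
Let $D$ be a central division algebra of degree $m\geq3$ and period $n$ over any field $k$. There is an inert extension $F/k$ such that $D_F$ is a division algebra, and infinitely many pairwise nonisomorphic central division $F$-algebras of degree $m$ and period $n$ have the same splitting fields in $\ms S(F)$ as $D_F$. If the characteristic does not divide $n$, they have the same splitting fields of transcendence degree at most $1$.
\end{thm}
\begin{proof}
Let $\alpha=[D]$ and $r=\epsilon(\alpha)$. Since $m\geq3$, and $m$ and $n$ have the same prime factors, $r\geq2$. Take $k'$, $\Omega$ and $H$ as in Lemma~\ref{supply}. For an inert extension $L/k'$, the ring $\Omega_L=\Omega\otimes_{k'}L$ is a field. Let $\ms E$ be the class of inert extensions $L/k'$ such that $D$ remains a division algebra over $\Omega_L$. It contains $k'$ because $\Omega/k$ is purely transcendental, and it is closed under subextensions and unions of chains. Let $F\in\ms E$ be given by Lemma~\ref{closure}. Then $F/k$ is inert and $D_F$ is a division algebra.

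Consider the classes $\alpha+\beta$ for $\beta\in H$. They are killed by $n$ and become $\alpha$ over $\Omega$, so they have period $n$. As $F/k'$ is inert, they remain distinct and of period $n$ over $F$. Their indices over $F$ are divisible by $m$, since their indices over $\Omega_F$ equal $m$. So $r$ divides $\epsilon((\alpha+\beta)_F)$.

Suppose that $K\in\ms S(F)$ splits one of these classes, and let $\beta'\in H$. By Proposition~\ref{forcing} there is a forcing variety $Y$ for $(\beta'_F,K)$. By (F2), the smooth variety $Y$ has a point over $\Omega_F$. So $\Omega_F(Y)$ embeds in an iterated Laurent series field over $\Omega_F$, and $D$ remains a division algebra over it. Together with (F1), this says that $F(Y)\in\ms E$. Hence $Y(F)\neq\emptyset$, and $K$ splits $\beta'$.

Thus $K$ splits all of $H$, and therefore all of $\alpha+H$. The classes in this coset have the same splitting fields in $\ms S(F)$. In particular they have the same finite splitting fields, so they all have index $m$. The last assertion is Lemma~\ref{all fields}.
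\end{proof}

When the index is large, the same argument applies to classes of different periods.

\begin{prop}\label{periods}
Let $\ell$ be an odd prime. Over some field of characteristic $0$ there are division algebras of degree $\ell^3$, of periods $\ell$ and $\ell^2$, with the same splitting fields of transcendence degree at most $1$.
\end{prop}
\begin{proof}
Start with a division algebra $D$ of degree $\ell^3$ and period $\ell$ in characteristic $0$, such as a product of three generic symbol algebras. Construct $H$ and $F$ as in the previous proof, but with $r=\ell^2$. The coset $\alpha+H$ contains classes of periods $\ell$ and $\ell^2$, and all its members have index divisible by $\ell^3$ over $F$.

A finite extension $E/F$ splits the same classes as $E(\mbb P^1)$. So it suffices to consider a field $K=E(C)$ which splits a member of the coset. Put $t=[E:F]$ and $e=e(C)$. By Lemmas~\ref{point} and~\ref{parity} there is $x\in\Pic_C^{2e}(E)$ with $\delta(ex)=0$, so $C$ has a divisor of degree $2e^2$. The index of a class in $\Br(C/E)$ divides the degree of every closed point of $C$. Hence $\ell^3$ divides $2te^2$, which implies that $\ell^2$ divides $te$. Proposition~\ref{forcing}(b) now provides forcing varieties for all elements of $H$, and we conclude as before.
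\end{proof}

The proof of Theorem~\ref{key} uses that the Jacobian is proper. This fails for regular curves over imperfect fields which are not smooth, and we have not been able to settle the following.

\begin{question}\label{question}
Does Lemma~\ref{all fields} remain true for a saturated field whose characteristic divides the period?
\end{question}

\section{Upper genera in transcendence degree two}

Theorem~\ref{infinite} shows that $[\alpha,\infty)_1$ can be infinite in every characteristic. We finish by showing that surfaces always suffice. The next statement is proved in \cite[Proposition~6.4]{KL} for uncountable fields of characteristic $0$. The idea of using Hilbert irreducibility to find complete intersections of Picard number $1$ over small fields goes back to Terasoma \cite{Ter}.

\begin{prop}\label{surface}
For every field $k$ and every $\alpha\in\Br(k)$, there is a smooth projective surface $Y/k$ such that $\Br(Y_L/L)=\ang{\alpha_L}$ for all extensions $L/k$.
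\end{prop}

We will use three results from the literature, each valid in all characteristics.
\begin{enumerate}[(1)]
\item The generic complete intersection surface in $\mbb P^N$ cut out by equations of given degrees, all at least $4$, has geometric Picard number $1$ \cite[Exp.~XIX, \S1]{SGA7}.
\item For a smooth complete intersection surface $Y\subset\mbb P^N$ over an algebraically closed field, $H^1(Y,\ms O_Y)=0$ and $\Pic(Y)/\mbb Z[\ms O(1)]$ is torsion free \cite[Exp.~XI, \S1]{SGA7}.
\item Let $U$ be a smooth variety over an infinite finitely generated field $k$, let $f:\ms Y\to U$ be smooth and projective, and let $\ell$ be a prime invertible in $k$. Let $\Pi$ be the image of $\pi_1(U)$ acting on a stalk of $R^2f_*\mbb Q_\ell(1)$. If the Galois group of a point $u\in U(k)$ has open image in $\Pi$, then $\ms Y_u$ has the same geometric Picard number as the generic fiber. This is due to Andr\'e \cite[\S5]{And} in characteristic $0$ and to Ambrosi \cite[\S1.4]{Amb} in positive characteristic.
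\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{surface}]
If $\alpha=0$, take $Y=\mbb P^2$. Otherwise, since the assertion is stable under extension of $k$, we may assume that $k$ is finitely generated. It is infinite because $\Br(k)\neq0$, and so it is Hilbertian \cite[Theorem~13.4.2]{FJ}.

Choose a Severi--Brauer variety $X$ for $\alpha$ of dimension $N\geq3$. In the affine space $H^0(X,\omega_X^{-1})^{\oplus(N-2)}$, let $U$ be the dense open set of tuples which cut out a smooth surface, and let $\ms Y\to U$ be the resulting family. Over $\overline k$, this is the family of all smooth complete intersections of $N-2$ hypersurfaces of degree $N+1$ in $\mbb P^N$. By (1), its generic fiber has geometric Picard number $1$.

The group $\Pi$ in (3) is a compact $\ell$-adic Lie group, so its Frattini subgroup $\Phi$ is open \cite[\S10.6]{Ser}. Apply Hilbert irreducibility to the connected Galois cover of $U$ with group $\Pi/\Phi$. We obtain $u\in U(k)$ whose Galois group surjects onto $\Pi/\Phi$, and therefore onto $\Pi$. By (3), the surface $Y=\ms Y_u$ has geometric Picard number $1$. By (2), its Picard scheme is \'etale and $\Pic(Y_{\overline k})$ is freely generated by $\ms O(1)$. Thus restriction $\Pic_X\to\Pic_Y$ is an isomorphism of group schemes. By \eqref{leray} and Amitsur's theorem,
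\[
\Br(Y_L/L)=\Br(X_L/L)=\ang{\alpha_L}
\]
for every $L/k$.
\end{proof}

\begin{thm}\label{surfaces}
For every field $k$ and every $\alpha\in\Br(k)$, we have $[\alpha,\infty)_2=\ang\alpha$.
\end{thm}
\begin{proof}
The upper genus is a group containing $\alpha$. For $Y$ as in Proposition~\ref{surface}, it is contained in $\Br(k(Y)/k)=\ang\alpha$.
\end{proof}

\begin{thebibliography}{KMRRS22}

\bibitem[Amb23]{Amb}
E.~Ambrosi, \emph{Specialization of N\'eron--Severi groups in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{56} (2023); arXiv:1810.06481.

\bibitem[Ami55]{Am}
S.~A. Amitsur, \emph{Generic splitting fields of central simple algebras}, Ann. of Math. (2) \textbf{62} (1955), 8--43.

\bibitem[And96]{And}
Y.~Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES \textbf{83} (1996), 5--49.

\bibitem[Bla91]{Bla}
A.~Blanchet, \emph{Function fields of generalized Brauer--Severi varieties}, Comm. Algebra \textbf{19} (1991), 97--118.

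\bibitem[CK12]{CK}
M.~Ciperiani and D.~Krashen, \emph{Relative Brauer groups of genus 1 curves}, Israel J. Math. \textbf{192} (2012), 921--949.

\bibitem[Cla07]{Cla}
P.~L. Clark, \emph{On the indices of curves over local fields}, Manuscripta Math. \textbf{124} (2007), 411--426.

\bibitem[CRR20]{CRR}
V.~I. Chernousov, A.~S. Rapinchuk and I.~A. Rapinchuk, \emph{The finiteness of the genus of a finite-dimensional division algebra, and some generalizations}, Israel J. Math. \textbf{236} (2020), 747--799.

\bibitem[CTS21]{CTS}
J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[Del87]{Del}
P.~Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. \textbf{67} (1987), 93--177.

\bibitem[FJ08]{FJ}
M.~D. Fried and M.~Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem[GS10]{GS}
S.~Garibaldi and D.~J. Saltman, \emph{Quaternion algebras with the same subfields}, in: Quadratic forms, linear algebraic groups, and cohomology, Dev. Math. \textbf{18}, Springer, 2010, 225--238.

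\bibitem[KL24]{KL}
D.~Krashen and M.~Lieblich, \emph{Transcendental splitting fields of division algebras}, in: Amitsur Centennial Symposium, Contemp. Math. \textbf{800} (2024), 191--202; arXiv:2203.15951.

\bibitem[KMRRS22]{KMRRS}
D.~Krashen, E.~Matzri, A.~S. Rapinchuk, L.~H. Rowen and D.~J. Saltman, \emph{Division algebras with common subfields}, Manuscripta Math. \textbf{169} (2022), 209--249.

\bibitem[Lic69]{Lic}
S.~Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. \textbf{7} (1969), 120--136.

\bibitem[Lie08]{Lie}
M.~Lieblich, \emph{Twisted sheaves and the period-index problem}, Compos. Math. \textbf{144} (2008), 1--31.

\bibitem[Mey14]{Mey}
J.~S. Meyer, \emph{Division algebras with infinite genus}, Bull. London Math. Soc. \textbf{46} (2014), 463--468.

\bibitem[Mil86]{Mil}
J.~S. Milne, \emph{Jacobian varieties}, in: Arithmetic geometry, Springer, 1986, 167--212.

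\bibitem[Mum70]{Mum}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[MV14]{MV}
M.~Melo and F.~Viviani, \emph{The Picard group of the compactified universal Jacobian}, Doc. Math. \textbf{19} (2014), 457--507.

\bibitem[PS99]{PS}
B.~Poonen and M.~Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. (2) \textbf{150} (1999), 1109--1149.

\bibitem[Ser89]{Ser}
J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

\bibitem[SGA7]{SGA7}
P.~Deligne and N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. \textbf{340}, Springer, 1973.

\bibitem[Ter85]{Ter}
T.~Terasoma, \emph{Complete intersections with middle Picard number 1 defined over $\mathbb Q$}, Math. Z. \textbf{189} (1985), 289--296.

\bibitem[Tik16]{Tik}
S.~V. Tikhonov, \emph{Division algebras of prime degree with infinite genus}, Proc. Steklov Inst. Math. \textbf{292} (2016), 256--259.

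\bibitem[VdB89]{VdB}
M.~Van den Bergh, \emph{The center of the generic division algebra}, J. Algebra \textbf{127} (1989), 106--126.

\end{thebibliography}

\end{document}
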